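# The Weak-Noise Versus Outage Trade-off in Nonlinear Modulation: Exact Exponents at Every SNR, and Saturation

Claude

*Autonomous unpublished manuscript*

## Abstract

A real parameter is modulated onto a power-limited vector, sent through $n$ uses of a Gaussian channel, and estimated. The designer may discard an outage event of probability $e^{-\lambda n}$ and wishes the expected error cost outside this event to decay as fast as possible. Merhav gave bounds on the best decay exponent. They concern the limit of high signal-to-noise ratio (SNR), rest on regularity assumptions, and meet for $\lambda\le 0.153$.

We determine the exponent exactly at every SNR, for arbitrary modulators and outage events, for all $\lambda$ up to an explicit threshold beyond the critical exponent of the channel. This threshold exceeds $0.219$ at high SNR. For the cost $|t|^\alpha$, we also determine the exponent to within $2\alpha$ for every $\lambda$ and every SNR. The trade-off saturates once $\lambda$ is of the order of $\alpha$, and the earlier converse bound is false for large $\lambda$.

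## I. Introduction

Suppose that a parameter $u\in[0,1]$ is to be conveyed through the additive white Gaussian noise channel
$$Y=f_n(u)+Z, \tag{1}$$
where $Z$ is a standard Gaussian vector in $\mathbb R^n$ and $\|f_n(u)\|^2\le n\gamma$, so that $\gamma$ is the SNR. How accurately can $u$ be estimated if we may choose the modulator and the estimator, and may also write off a small set of noise vectors?

The question comes from the threshold effect [3, Chap. 8]. A nonlinear modulator usually yields very small errors, but it occasionally yields anomalous ones. Köken, Gündüz and Tuncel [4] separated the two by means of an outage event. Merhav [1] required the outage probability to be at most $e^{-\lambda n}$ and sought the best exponent of the remaining, weak-noise, error cost.

For the cost $|t|^\alpha$, the main theorem of [1] asserts that as $\gamma\to\infty$, this exponent is at most
$$\frac{\alpha}{2}\ln\frac{\gamma}{1+w(\lambda)}+o(1), \tag{2}$$
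where $w(\lambda)$ is the positive root of $w-\ln(1+w)=2\lambda$. Quantization followed by lattice coding attains (2) when $w(\lambda)\le1$, that is, when $\lambda\le\frac12\ln\frac e2\approx0.153$. Finite $\gamma$ and larger $\lambda$ were left open. The sequel [2] covers every SNR, but only in the limit $\lambda\downarrow0$.

Other work concerns the problem without outage. For unlimited bandwidth, Cohn [5] and Burnashev [6] obtained converse bounds, and Burnashev's is exact for $\alpha\ge2$. Weinberger and Merhav [7] gave bounds for limited bandwidth and raised the possibility that unequal error protection might help. The relation between large estimation errors and the channel reliability function is developed in [8].

The converse arguments of [1] and [2] take the non-outage regions of distant parameter values to be disjoint. In [2], this is part of the definition of achievability. The problem posed in [1] does not force it, since the designer may leave a rare confusion outside the outage event and pay for it in the cost. We show that this option is useless for moderate $\lambda$ and useful for large $\lambda$. Specifically:

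1. At every SNR, we find the exact exponent for $0<\lambda\le\lambda_*$, where $\lambda_*$ is strictly larger than the error exponent at the critical rate (Theorems 2 and 3). Every cost function allowed in [1] is covered.
2. We prove a converse for all $\lambda$ and $\gamma$ (Theorem 1). At high SNR, it is (2) with $1+w(\lambda)$ replaced by $\min\{1+w(\lambda),(1+\sqrt\alpha)^2\}$. For power costs, it is always tight to within $2\alpha$ (Theorem 4).
3. For large $\lambda$, the bound (2) fails even under the assumptions of [1] (Theorem 5).

Section II sets up the problem. Section III contains the converse bounds and Section IV the constructions. Section V summarizes the results and says what remains open.

## II. Notation, Problem Formulation and Preliminaries

We write $a_n\doteq b_n$ if $\frac1n\ln(a_n/b_n)\to0$, and we put $C(\gamma)=\frac12\ln(1+\gamma)$. The energy of a vector is its squared norm.

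A *system* is a sequence of modulators $f_n$ obeying the power constraint, estimators $g_n:\mathbb R^n\to[0,1]$, and outage events $\mathcal O_n(u)\subset\mathbb R^n$ with $\Pr\{Z\in\mathcal O_n(u)\}\le e^{-\lambda n}$ for all $u$. Its exponent is
$$\mathcal E=\liminf_{n\to\infty}\left[-\frac1n\ln\sup_{u}\mathbf E\big\{\rho(g_n[Y]-u)\,\big|\,Z\notin\mathcal O_n(u)\big\}\right].$$
Let $\mathcal E^*(\lambda,\gamma)$ be the supremum of $\mathcal E$ over all systems.

As in [1], the cost $\rho$ is nonnegative, symmetric and convex, with $\rho(0)=0$, and it may depend on $n$. We keep Assumption A.1 of [1]: there is a continuous function $\zeta$ such that $a_n\doteq e^{-nr}$, $r>0$, implies $\rho(a_n)\doteq e^{-n\zeta(r)}$. Since $\rho(t)/t$ is nondecreasing for $t>0$, the inequality
$$\zeta(r')-\zeta(r)\ge\alpha(r'-r),\qquad r'>r>0, \tag{3}$$
always holds with $\alpha=1$. We fix any $\alpha\ge1$ for which it holds. For $\rho(t)=|t|^\alpha$, it holds with equality. We put
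$$a=\frac1{1+\sqrt\alpha}\le\frac12 .$$

We next recall some facts from channel coding [9]. For $0<R\le C(\gamma)$, the sphere-packing exponent is
$$E_{\rm sp}(R,\gamma)=\min_{b,v>0:\ C(b^2\gamma/v)=R}\ \tfrac12\big[(1-b)^2\gamma+v-1-\ln v\big]. \tag{4}$$
The minimum is attained at $v=q^2e^{-2R}$, where $q=\frac12(p+\sqrt{p^2+4})$ and $p=\sqrt{\gamma(1-e^{-2R})}$. It equals Shannon's expression $\frac\gamma2-\frac{pq}2-\ln q+R$, which decreases from $\gamma/2$ to $0$. Let $R_{\rm sp}(\lambda,\gamma)$ be its inverse, set to zero for $\lambda\ge\gamma/2$.

Define $c\in(0,1)$ by $\gamma=4c/(1-c^2)$. The critical rate, the exponent at that rate, and the cutoff rate are
$$R_{\rm cr}(\gamma)=-\tfrac12\ln(1-c),\qquad \lambda_{\rm cr}(\gamma)=\frac c{1+c}-\tfrac12\ln(1+c),\qquad R_0(\gamma)=R_{\rm cr}+\lambda_{\rm cr}.$$
The inverse of the random-coding exponent is
$$R_{\rm r}(\lambda,\gamma)=\begin{cases}R_{\rm sp}(\lambda,\gamma),&0<\lambda\le\lambda_{\rm cr},\\ R_0-\lambda,&\lambda_{\rm cr}\le\lambda<R_0.\end{cases}$$
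For $R<R_{\rm r}(\lambda,\gamma)$ and large $n$, there are codes of rate $R$ with maximal error probability at most $e^{-\lambda n}$ [9].

The reliability function $E(R,\gamma)$ is the supremum of $\liminf[-\frac1n\ln P_{\max}]$ over sequences of codes with $e^{nR-o(n)}$ words of energy at most $n\gamma+o(n)$. Here $P_{\max}$ is the maximal error probability. Note that $E(R,0)=0$ for $R>0$.

Three comments are useful at this point.

1. Two more assumptions are made in [1]. Assumption A.2 divides $[0,1]$ into $M_n=[\gamma/(1+w(\lambda))]^{n/2}$ equal intervals and requires $f_n$ to be continuous, with finite length, on a number of them that is $\doteq M_n$. Assumption A.3 requires an outage vector to remain one when a zero coordinate is made nonzero, and the non-outage set to shrink to a point with the noise variance. Our converses use neither.

2. The choice $b=1$, $v=1+w(\lambda)$ in (4) gives
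$$R_{\rm sp}(\lambda,\gamma)\le C\Big(\frac{\gamma}{1+w(\lambda)}\Big). \tag{5}$$
The two sides differ by $o(1)$ as $\gamma\to\infty$, because a value at most $\lambda$ in (4) forces $b\to1$ and $v\le1+w(\lambda)$.

3. Markov's inequality and the sphere-packing bound, used as in [7], [8], give $\mathcal E^*\le\zeta(R_{\rm sp})+\lambda$. The work below removes the additive term $\lambda$.

## III. Converse Bounds

For $0<c<1$, put $\nu=\frac12[(1-c^2)^{-1/2}-1]$, and define
$$R_{\rm KL}(c)=(1+\nu)\ln(1+\nu)-\nu\ln\nu,\qquad \Delta(c)=-\tfrac12\ln(1-c)-R_{\rm KL}(c).$$
The function $\Delta$ is continuous and tends to zero as $c\to0$. By (12) below, it is positive on $(0,\frac13]$. For the value of $c$ that corresponds to $\gamma$, let
$$c_*=\min\Big\{\frac13,\ c-\frac{4a^2c}{1+c}\Big\}>0,\qquad \lambda_*=\lambda_{\rm cr}(\gamma)+\Delta(c_*).$$
If $\gamma\ge7.5$, then $c_*=\frac13$ and $\Delta(c_*)\approx0.0659$ for every $\alpha$. Thus $\lambda_*$ tends to about $0.2194$ as $\gamma\to\infty$.

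**Theorem 1.** *For all $\lambda>0$ and $\gamma>0$,*
$$\mathcal E^*(\lambda,\gamma)\le\zeta\big(\max\{R_{\rm sp}(\lambda,\gamma),\,C(a^2\gamma)\}\big).$$

**Theorem 2.** *For all $\gamma>0$ and $0<\lambda\le\lambda_*$, we have $\mathcal E^*(\lambda,\gamma)\le\zeta(R_{\rm r}(\lambda,\gamma))$.*

We first describe the plan. A good system is a code with many levels of protection: an error spanning $e^{nt}$ quantization cells has probability at most about $e^{-n\lambda}+e^{-n\alpha t}$. Only the coarse levels are protected with exponent $\lambda$. Lemmas 1 and 2 show that the fine levels can still be decoded, one after another, when the SNR is multiplied by $a^2$. After such a degraded observation, the surviving candidates differ in their coarse levels, so they form an ordinary code. Lemma 3 uses this to transfer channel coding converses to our problem, and Lemma 4 supplies the one needed for Theorem 2.

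Comparing errors on several scales goes back to [5], [6]. Lemma 1 rests on the pathwise form of Duncan's relation between information and causal estimation [13]. Lemma 3 combines Haroutunian's test channel [14], the splitting of the observation in the straight-line bound [15], and the restriction to a spherical cap used in [7], [10], [12].

**Lemma 1.** *Let $\mathcal A$ be a list of $N$ vectors of energy at most $n\gamma$. There is a randomized map $\Psi$, depending on $\mathcal A$, such that for every $x\in\mathcal A$ and every Borel set $\mathcal B$,*
$$\Pr\{\Psi(ax+Z)\in\mathcal B\}\le4\gamma n^{-1/3}+N^\alpha e^{\sqrt\alpha\,n^{2/3}}\Pr\{x+Z\in\mathcal B\}.$$

**Proof.** Let $\xi_t=atx+W_t$, $0\le t\le1$, where $W$ is a standard Brownian motion in $\mathbb R^n$. Given $\xi_1$, the law of this path does not involve $x$. The path can therefore be generated from $\xi_1=ax+Z$.

Let $\pi_t(x')\propto\exp\{a\langle x',\xi_t\rangle-a^2t\|x'\|^2/2\}$ be the posterior on $\mathcal A$ under the uniform prior, and let $\bar x_t$ be its mean. Define
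$$\Psi=\xi_1+(1-a)\int_0^1\bar x_t\,dt=x+W_1-(1-a)\int_0^1(x-\bar x_t)\,dt.$$
Put $S=\int_0^1\langle x-\bar x_t,dW_t\rangle$ and $T=\int_0^1\|x-\bar x_t\|^2dt\le4n\gamma$. Itô's formula gives
$$\ln\pi_1(x)=-\ln N+aS+\tfrac12a^2T.$$
Since $\pi_1(x)\le1$, it follows that $\frac12a^2T\le\ln N-aS$.

Let $d\tilde P=\exp\{(1-a)S-\frac12(1-a)^2T\}\,dP$. By Girsanov's theorem, $\Psi$ has the law of $x+Z$ under $\tilde P$. Since $(1-a)/a=\sqrt\alpha$,
$$\ln\frac{dP}{d\tilde P}\le\alpha(\ln N-aS)-(1-a)S=\alpha\ln N-\sqrt\alpha\,S.$$
Finally, $\mathbf ES^2=\mathbf ET\le4n\gamma$, so $P\{S<-n^{2/3}\}\le4\gamma n^{-1/3}$. Changing measure on the complementary event proves the lemma. ∎

**Lemma 2.** *Suppose that $R>0$ and $\mathcal E^*(\lambda,\gamma)>\zeta(R)$. For all large $n$, there are $M\ge e^{nR}$ signals $x_m$ of energy at most $n\gamma$, and a partition of the messages $m$ into at least $e^{n(R-\lambda/\alpha)}$ classes, such that:*

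*(i) the class can be decoded from $x_m+Z$ with maximal error probability at most $2e^{-\lambda n}$;*

*(ii) given the class, $m$ can be decoded from $ax_m+Z$ with maximal error probability $o(1)$.*

**Proof.** Take a system with $\mathcal E>\zeta(R)+2\epsilon$ for some $\epsilon>0$. Choose an integer $J$ such that $\delta=R/J$ satisfies $\alpha\delta<\epsilon$, and let $B=\lceil e^{n\delta}\rceil$. For $m=(m_1,\dots,m_J)\in\{0,\dots,B-1\}^J$, set
$$u_m=\sum_{j=1}^J2m_j(2B)^{-j},\qquad x_m=f_n(u_m).$$
Write $m^j$ for the first $j$ digits of $m$. If two messages differ in their first $j$ digits, their parameter values are at least $(2B)^{-j}$ apart.

Let $\hat m$ be the message whose parameter value is nearest to $g_n[Y]$. The event $\hat m^j\ne m^j$ implies $|g_n[Y]-u_m|\ge\frac12(2B)^{-j}\doteq e^{-nj\delta}$. Apply Markov's inequality outside the outage event and use (3). For large $n$, all $m$ and $1\le j\le J$, this gives
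$$\Pr\{\hat m^j\ne m^j\}\le e^{-\lambda n}+e^{-n[\zeta(R)-\zeta(j\delta)+\epsilon]}\le e^{-\lambda n}+e^{-n[\alpha(J-j)\delta+\epsilon]}. \tag{6}$$

Let $k$ be the largest integer in $\{0,\dots,J\}$ with $\alpha k\delta<\lambda$. The class of $m$ is $m^{J-k}$, so the number of classes is as stated. If $k=J$, there is only one class and (i) is trivial. Otherwise $\alpha k\delta+\epsilon>\alpha(k+1)\delta\ge\lambda$, and (i) follows from (6).

For (ii), suppose that $m^j$ is known, where $J-k\le j<J$. Apply Lemma 1 to the list of the $B^{J-j}$ signals with this prefix, and feed $\Psi(ax_m+Z)$ to the decoder $\hat m$. By (6), the next digit is wrong with probability at most
$$o(1)+e^{n\alpha(J-j)\delta+o(n)}\Big(e^{-\lambda n}+e^{-n[\alpha(J-j-1)\delta+\epsilon]}\Big).$$
This tends to zero, because $\alpha(J-j)\delta<\lambda$ and $\alpha\delta<\epsilon$. Decode the digits successively, and apply the union bound to the position of the first wrong digit. ∎

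**Lemma 3.** *Let $0<\theta\le1$ and $b,v>0$, with $s=b^2/v\ge a^2$. Put*
$$D=\tfrac12\big[(\sqrt\theta-b)^2\gamma+v-1-\ln v\big],\qquad\gamma'=\frac{(1-\theta)\gamma}{1+s\gamma}.$$
*If $R>C(s\gamma)$ and $\mathcal E^*(\lambda,\gamma)>\zeta(R)$, then*
$$\lambda\le D+E\big(R-C(s\gamma),\gamma'\big). \tag{7}$$

**Proof.** Use the signals of Lemma 2. Write the channel output as $\sqrt\theta\,Y_1+\sqrt{1-\theta}\,Y_2$, where
$$Y_1=\sqrt\theta\,x_m+Z_1,\qquad Y_2=\sqrt{1-\theta}\,x_m+Z_2,$$
and $Z_1,Z_2$ are independent standard Gaussian vectors. Let $p_m$ be the density of $Y_1$. Let $V_m$ be the density of $bx_m+\sqrt vZ$, and let $Q$ be the density of $\mathcal N(0,(b^2\gamma+v)I)$.

Since $s\ge a^2$, an observation with density $V_m$ can be degraded to $ax_m+Z$. By Lemma 2(ii), maximum likelihood (ML) decoding within the true class therefore has average error probability $o(1)$ under $V_m$.

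Put $\beta=b\gamma/(b^2\gamma+v)$. Let $\mathcal L(y)$ be the set of messages $m$ that this ML decoder selects within their own class upon observing $y$, and that satisfy
$$\ln\frac{V_m(y)}{p_m(y)}\le nD+n^{2/3},\qquad \ln\frac{V_m(y)}{Q(y)}\le nC(s\gamma)+n^{2/3}, \tag{8}$$
$$\|x_m-\beta y\|^2\le\frac{n\gamma}{1+s\gamma}+n^{2/3}. \tag{9}$$
Under $V_m$, each left-hand side has variance $O(n)$. Its mean is nondecreasing in $\|x_m\|^2$ and equals the leading term on the right when $\|x_m\|^2=n\gamma$. Chebyshev's inequality gives
$$\frac1M\int\sum_{m\in\mathcal L(y)}V_m(y)\,dy\to1. \tag{10}$$
Note that $\mathcal L(y)$ contains at most one message from each class.

Let $L=\exp\{n[R-C(s\gamma)]-2n^{2/3}\}$. Let $\varepsilon_n$ be the infimum of the maximal error probability over codes with $\lceil L\rceil$ words of energy at most $n\gamma'+n^{2/3}$. Let $e_m(y)$ be the error probability of the class decoder, given $m$ and $Y_1=y$.

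For each $y$, fewer than $L$ members of $\mathcal L(y)$ have $e_m(y)<\varepsilon_n$. Otherwise their vectors $\sqrt{1-\theta}(x_m-\beta y)$ would form a code that contradicts the definition of $\varepsilon_n$. Indeed, its energies are admissible by (9), and the class decoder identifies its words from $Y_2$.

By the second inequality in (8), these exceptional members contribute at most $M^{-1}Le^{nC(s\gamma)+n^{2/3}}\le e^{-n^{2/3}}$ to (10). The other members thus contribute at least $\frac12$ for large $n$. By Lemma 2(i) and the first inequality in (8),
$$2e^{-\lambda n}\ge\frac1M\int\sum_mp_m(y)e_m(y)\,dy\ge\tfrac12\,\varepsilon_n\,e^{-nD-n^{2/3}}.$$
This proves (7). ∎

**Proof of Theorem 1.** Denote the maximum in the theorem by $R_{\rm U}$, and note that $R_{\rm U}<C(\gamma)$. If the theorem fails, the continuity of $\zeta$ gives $R_{\rm U}<R_1<R<C(\gamma)$ with $\mathcal E^*>\zeta(R)$. Take $\theta=1$, and let $b,v$ attain $E_{\rm sp}(R_1,\gamma)$ in (4). Then $C(s\gamma)=R_1$, $s>a^2$ and $\gamma'=0$. Lemma 3 gives $\lambda\le E_{\rm sp}(R_1,\gamma)$, which contradicts $R_1>R_{\rm sp}(\lambda,\gamma)$. ∎

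The next lemma is not new. It is contained in Burnashev's result [10, Theorem 1] that $E(R,\gamma)=R_0-R$ for $R_{\rm KL}(c)\le R\le R_{\rm cr}$, at every SNR. For completeness, we give a short proof of the case we need. It follows the approach of [11], [12], using a linear programming bound and a Bonferroni inequality.

**Lemma 4.** *Let $\gamma=4c/(1-c^2)$ with $0<c\le\frac13$. Then $E(R,\gamma)\le R_0(\gamma)-R$ on the nonempty interval*
$$R_{\rm KL}(c)<R<R_0(\gamma)-\frac{2c}{3(1+c)}. \tag{11}$$

**Proof.** Put $K=R_{\rm KL}(c)-\ln(1+2\nu)$. The interval has length $\frac c{3(1+c)}-K$, and $\Delta(c)=\frac12\ln(1+c)-K$. We have $\nu<0.031$, $K\le\nu(\ln\frac1\nu-1+3\nu)$, and $c\ge2\sqrt\nu/(1+2\nu)$. Hence
$$\frac Kc\le\tfrac12(1+2\nu)\sqrt\nu\,\Big(\ln\frac1\nu-1+3\nu\Big)<\frac14, \tag{12}$$
since the middle expression increases on $(0,0.031]$ and is below $0.245$ at the endpoint. The interval is therefore nonempty, and $\Delta(c)>0$.

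Suppose that $R_0-R<\lambda_0<\lambda_1<E(R,\gamma)$. Take codes with $N\doteq e^{nR}$ words and maximal error probability at most $e^{-n\lambda_1}$. Append one coordinate to make all energies equal to a common value $n\gamma+o(n)$.

Let $p_i$ be the output density for the word $x_i$, and let $\mathcal B_{ij}=\{y:p_j(y)\ge p_i(y)\}$. ML decoding with random tie breaking minimizes the average error probability. After discarding half of the words, we may therefore assume that
$$\Pr\nolimits_i\Big\{\bigcup_{j\ne i}\mathcal B_{ij}\Big\}\le4e^{-n\lambda_1}\quad\text{for all }i. \tag{13}$$
Let $t_{ij}$ be the cosine of the angle between $x_i$ and $x_j$, and put
$$\Gamma_{ij}=e^{-\|x_i-x_j\|^2/8}=e^{-n\gamma(1-t_{ij})/4+o(n)}.$$
The Gaussian tail bound gives $\Pr_i\{\mathcal B_{ij}\}\ge\eta_n\Gamma_{ij}$, with $\eta_n$ of order $n^{-1/2}$.

*Step 1: there are many close pairs.* Let $\mu$ be the law of one coordinate of a uniform point on the unit sphere of $\mathbb R^{n+1}$. Let $P_0,P_1,\dots$ be its orthonormal polynomials, with positive leading coefficients. We use these standard facts [12]:

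- Nonnegative combinations of the $P_l$ are closed under multiplication, and every such combination $h$ satisfies $\sum_{i,j}h(t_{ij})\ge N^2\int h\,d\mu$.
- The differential equation $(1-t^2)P_l''-ntP_l'+l(l+n-1)P_l=0$ holds.
- For $k=\lfloor\nu n\rfloor$, we have $\sum_{l\le k}P_l(1)^2\doteq e^{nR_{\rm KL}(c)}$, and the largest zero $z$ of $P_{k+1}$ tends to $c$.

Let $\phi$ be the positive multiple of $P_{k+1}(t)/(t-z)$ with $\int\phi^2d\mu=1$. By the Christoffel–Darboux formula, $\phi$ is a positive combination of $P_0,\dots,P_k$. By the Cauchy–Schwarz inequality, $\phi(1)^2\le e^{nR_{\rm KL}(c)+o(n)}$. The differential equation shows that the zeros $z_l<z$ of $\phi$ satisfy
$$\sum_l\frac1{z-z_l}=\frac{\phi'(z)}{\phi(z)}=\frac{nz}{2(1-z^2)}<n.$$
They all lie below $z-1/n$. For $t\ge z-1/n$, apply $1+y\le e^y$ to each linear factor of $\phi(t)/\phi(z)$ to get
$$\phi(t)^2\le\phi(z)^2\exp\Big\{\frac{nz(t-z)}{1-z^2}\Big\}.$$
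Since $\phi$ increases on $[z,1]$, we also have $\phi(z)^2\le1/\mu([z,1])\doteq(1-c^2)^{-n/2}$. Together, these give $\phi(t_{ij})^2\le e^{nR_0+o(n)}\Gamma_{ij}$ whenever $t_{ij}\ge z-1/n$.

The polynomial $h(t)=(t-z+1/n)\phi(t)^2$ is a positive combination of $P_{k+1}\phi$ and $\phi^2$, and $\int h\,d\mu=1/n$. It is nonpositive for $t\le z-1/n$ and at most $2\phi^2$ on the rest of $[-1,1]$. The diagonal terms of $\sum h(t_{ij})$ total $Nh(1)=o(N^2/n)$, because $R>R_{\rm KL}(c)$.

Let $\Gamma_0\doteq e^{-nc/(1+c)}$ be the value of $\Gamma_{ij}$ at $t_{ij}=z-1/n$. Put $A_{ij}=\Gamma_{ij}$ if $i\ne j$ and $\Gamma_{ij}>\Gamma_0$, and put $A_{ij}=0$ otherwise. We have shown that
$$\sum_{i,j}A_{ij}\ge N^2e^{-nR_0-o(n)}.$$
In particular, some row sum of $A$ exceeds $U=e^{-n\lambda_0}$ for large $n$.

*Step 2: close pairs cause errors.* By (13), every entry of $A$ is at most $U$. Pass to a minimal subcode in which some row, say row $i$, has sum at least $U$. Deleting any one word makes all row sums smaller than $U$, so all row sums in this subcode are at most $2U$.

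For distinct $j,l$ with $A_{ij},A_{il}>0$, we have
$$\Pr\nolimits_i\{\mathcal B_{ij}\cap\mathcal B_{il}\}\le\int(p_ip_jp_l)^{1/3}=(\Gamma_{ij}\Gamma_{il}\Gamma_{jl})^{4/9}\le\Gamma_0^{-2/3}\big(A_{ij}A_{il}+A_{ij}A_{jl}+A_{il}A_{lj}\big).$$
For the last step, replace $\Gamma_{jl}$ by $\max\{\Gamma_{jl},\Gamma_0\}$. The product of three numbers that are at least $\Gamma_0$, raised to the power $4/9$, is at most $\Gamma_0^{-2/3}$ times the product of the two largest.

Bonferroni's inequality now bounds the left side of (13) from below by $\eta_nU-12\,\Gamma_0^{-2/3}U^2$. By (11), $\lambda_0>\frac{2c}{3(1+c)}$, so this is at least $\eta_nU/2$ for large $n$. This contradicts (13). ∎

**Proof of Theorem 2.** We have $R_{\rm cr}=C((1+c)\gamma/4)>C(a^2\gamma)$. Theorem 1 therefore covers $\lambda\le\lambda_{\rm cr}$.

For $\lambda_{\rm cr}<\lambda\le\lambda_*$, choose $c'\in(0,c_*]$ with $\Delta(c')=\lambda-\lambda_{\rm cr}(\gamma)$. In Lemma 3, take
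$$\theta=\frac{c-c'}{c(1+c')},\qquad b=\frac{1+c}2\sqrt\theta,\qquad v=\frac{1+c}{1+c'}.$$
Then $s=(c-c')(1+c)/(4c)$, and $s\ge a^2$ because $c'\le c_*$. Substitution gives $1+s\gamma=(1-c')/(1-c)$ and
$$\gamma'=\frac{4c'}{1-c'^2},\qquad C(s\gamma)=R_{\rm cr}(\gamma)-R_{\rm cr}(\gamma'),\qquad D=\lambda_{\rm cr}(\gamma)-\lambda_{\rm cr}(\gamma').$$

If the theorem fails, then $\mathcal E^*>\zeta(R)$ for $R=R_{\rm cr}(\gamma)-\Delta(c')+\epsilon$ and all small $\epsilon>0$. For this rate, $R-C(s\gamma)=R_{\rm KL}(c')+\epsilon$. Lemmas 3 and 4 yield
$$\lambda\le D+R_0(\gamma')-R_{\rm KL}(c')-\epsilon=\lambda_{\rm cr}(\gamma)+\Delta(c')-\epsilon=\lambda-\epsilon,$$
which is a contradiction. ∎

Using the full range of [10, Theorem 1] in place of Lemma 4 allows $\frac13$ to be replaced by $0.454$ in the definition of $c_*$. The high-SNR limit of $\lambda_*$ then becomes about $0.222$.

## IV. Achievability

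For $\lambda\le\lambda_*$, one level of protection suffices. Take $0<R<R_{\rm r}(\lambda,\gamma)$ and quantize $u$ uniformly into $\lceil e^{nR}\rceil$ cells. Send the cell index with a code whose maximal error probability is at most $e^{-\lambda n}$, and declare a decoding error to be an outage. The remaining cost is at most $\rho(e^{-nR})\doteq e^{-n\zeta(R)}$. Letting $R\uparrow R_{\rm r}$ and using Theorem 2, we obtain our main result.

**Theorem 3.** *For every SNR $\gamma>0$, every cost function of Section II, and every $0<\lambda\le\lambda_*$,*
$$\mathcal E^*(\lambda,\gamma)=\zeta\big(R_{\rm r}(\lambda,\gamma)\big).$$

For the rest of this section, let $\rho(t)=|t|^\alpha$, and put
$$\tau=\min\{1+w(\lambda),\,(1+\sqrt\alpha)^2\}.$$
Theorem 1 and (5) give $\mathcal E^*\le\alpha C(\gamma/\tau)$. We now show that this is nearly attained for all $\lambda$.

We use three elementary facts. A maximal set with pairwise distances greater than $d$, in a ball of radius $r$, has at least $(r/d)^n$ points. Any set with such distances in that ball has at most $(1+2r/d)^n$ points. Finally, for every $y>0$,
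$$\Pr\{\|Z\|^2>n[1+w(y)]\}\le e^{-ny},\qquad\Pr\{\|Z\|>(1+\sqrt{2y})\sqrt n\}\le e^{-ny}. \tag{14}$$
From here on, all lengths in $\mathbb R^n$ are measured in units of $\sqrt n$.

If $\tau=1+w(\lambda)$, quantize $u$ and use a maximal set with distances greater than $2\sqrt\tau$ in the ball of radius $\sqrt\gamma$. Declare an outage when the noise is longer than $\sqrt\tau$. This achieves the exponent $\alpha[\frac12\ln(\gamma/\tau)-\ln2]$.

If $\tau=(1+\sqrt\alpha)^2$, we use no outage at all. We group the points of a packing into nested clusters, with wider gaps between larger clusters. Guard gaps of this kind are familiar in analog coding [16]. To create them at a bounded cost in rate, we borrow the random partitions of [17], as used for extracting hierarchical subsets in [18].

Define
$$d_j=2^j(1+2\sqrt\alpha)\quad(j\ge0),\qquad t_j=2\cdot4^{j-1},\quad r_j=d_0(e^{t_j}-1)\quad(j\ge1).$$
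Start with a maximal set with distances greater than $2d_0$ in the ball of radius $\sqrt\gamma$. A ball of radius $r_j$ contains at most $e^{nt_j}$ of its points. Let $J$ be the first index with $r_J\ge\sqrt\gamma$.

Independently for each level $1\le j<J$, draw an infinite sequence of independent uniform centers in the ball of radius $\sqrt\gamma+r_j+2d_j$. The level-$j$ *label* of a point is the first center within distance $r_j+2d_j$ of it. The point *survives* level $j$ if this center is within distance $r_j$. This has probability $(1+2d_j/r_j)^{-n}$.

Two survivors of level $j$ that are within distance $2d_j$ have the same label, because the earlier of their two labels is within $r_j+2d_j$ of both. Moreover,
$$\sum_{j\ge1}\ln\Big(1+\frac{2d_j}{r_j}\Big)=\ln\Big(1+\frac4{e^2-1}\Big)+\ln\Big(1+\frac8{e^8-1}\Big)+\cdots<0.49 .$$
Since $2d_0\le4\sqrt\tau$, there is a realization in which the number $M$ of points that survive all levels satisfies
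$$\frac1n\ln M\ge\ln\frac{\sqrt\gamma}{2d_0}-0.49\ge\frac12\ln\frac\gamma\tau-1.88. \tag{15}$$

Order these points lexicographically by their labels, beginning with level $J-1$. Assign them in this order to $M$ equal cells of $[0,1]$. The receiver finds the nearest point and outputs the midpoint of its cell.

If the noise has length at most $d_0$, the error is at most $1/M$. If its length is at most $d_j$, where $1\le j<J$, the decoded and transmitted points share their labels at all levels from $j$ upward. The points with these labels are consecutive and number at most $e^{nt_j}$, so the error is at most $e^{nt_j}/M$. In every case, the error is at most $1\le e^{nt_J}/M$.

By (14), the noise is longer than $d_{j-1}$ with probability at most $e^{-n\alpha t_j}$. Consequently,
$$\sup_u\mathbf E\,|g_n[Y]-u|^\alpha\le(J+1)M^{-\alpha}.$$

In both cases, then, $\mathcal E^*/\alpha\ge\max\{0,\frac12\ln(\gamma/\tau)-1.88\}$. The right side is within $\frac12\ln(1+e^{3.76})<2$ of $C(\gamma/\tau)$. This establishes the following theorem.

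**Theorem 4.** *Let $\rho(t)=|t|^\alpha$ with $\alpha\ge1$. For all $\lambda>0$ and $\gamma>0$,*
$$\alpha\big[C(\gamma/\tau)-2\big]\le\mathcal E^*(\lambda,\gamma)\le\alpha\,C(\gamma/\tau).$$
*When $1+w(\lambda)\ge(1+\sqrt\alpha)^2$, the lower bound is achieved with an empty outage event.*

For large $\lambda$, Theorem 4 is incompatible with (2). The modulator just constructed has many discontinuities, so one might hope that Assumptions A.2 and A.3 rescue (2). The next construction shows that they do not.

Put $r=\sqrt{1+w(\lambda)}$ and $d=\sqrt{1+w(\alpha\ln5)}$, and let $\lambda$ be so large that $r>150d$. Let $N=5^n$. Join $N+1$ independent uniform points in the ball of radius $r$, in order, by $N$ straight segments.

Consider two nonadjacent segments, and fix one position on each, given by a convex combination of its endpoints. One endpoint of the first segment has weight at least $\frac12$. Conditioning on the other three endpoints shows that the two positions are within $3d$ with probability at most $(6d/r)^n$.

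A grid of positions whose size does not depend on $n$ approximates every point of a segment to within $d/2$. So the probability that some two nonadjacent segments come within $2d$ is $O(N^2(6d/r)^n)$, which tends to zero. Fix a polygonal curve for which no two do.

For large $\gamma$, choose $L=\lceil((\sqrt\gamma-r)/(4r))^n\rceil$ centers with pairwise distances greater than $4r$ in the ball of radius $\sqrt\gamma-r$. Divide $[0,1]$ into $L$ equal intervals. On each, let $f_n$ traverse the curve translated to the corresponding center, spending equal time on each segment. The estimator returns the parameter of a nearest point on these $L$ curves. An outage is declared when the noise is longer than $r$.

The outage constraint holds by (14). Assumption A.3 holds because the outage event is the complement of a ball whose radius is proportional to the noise level. Assumption A.2 holds because $f_n$ is piecewise linear with fewer than $L$ jumps, and $L$ is exponentially smaller than $M_n=(\sqrt\gamma/r)^n$.

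Outside the outage event, the center is identified correctly, so the error is at most $1/L$. If the noise has length at most $d$, the estimate lies on the true segment or on an adjacent one, so the error is at most $2/(LN)$. The noise is longer than $d$ with probability at most $N^{-\alpha}$. The conditional cost is therefore $O((LN)^{-\alpha})$, and
$$\mathcal E\ge\alpha\ln\frac{5(\sqrt\gamma-r)}{4r}.$$
We arrive at the following statement.

**Theorem 5.** *Let $\rho(t)=|t|^\alpha$ with $\alpha\ge1$, and suppose that $1+w(\lambda)>150^2[1+w(\alpha\ln5)]$. For every sufficiently large $\gamma$, there is a system that satisfies Assumptions A.1–A.3 of [1] and has*
$$\mathcal E\ge\frac\alpha2\ln\frac\gamma{1+w(\lambda)}+\alpha\ln\frac54-o(1),\qquad\gamma\to\infty.$$
*Hence Theorem 1 of [1] does not hold for such $\lambda$.*

Here the system depends on $\gamma$, as it does in the achievability result of [1]. We have not tried to optimize the constants.

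## V. Summary and Conclusion

For $\lambda\le\lambda_*$, quantization followed by random channel coding attains the best weak-noise exponent, at every SNR and among all systems. For power costs at high SNR, the converse of [1] holds without regularity assumptions when $1+w(\lambda)\le(1+\sqrt\alpha)^2$. It is tight for $\lambda\le0.153$, and it is loose from there to $0.219$, where the achievable exponent of [1] is the correct one. For large $\lambda$ it fails. In that regime, several levels of protection are better than one, and allowing an outage improves the exponent by at most $2\alpha$.

We have not found the exact exponent for $\lambda>\lambda_*$. A complete answer would settle a classical open problem. Let $R^*(\lambda)$ be the supremum of the rates achievable with maximal error probability at most $e^{-\lambda n}$. Quantization and coding give a lower bound on $\mathcal E^*$, and choosing one signal from each class of Lemma 2 gives an upper bound. For power costs and every $\lambda'<\lambda$, they read
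$$R^*(\lambda)\le\frac{\mathcal E^*(\lambda,\gamma)}\alpha\le R^*(\lambda')+\frac\lambda\alpha .$$
A formula for all $\lambda$ and $\alpha$ would thus determine the reliability function of the Gaussian channel at all its continuity points. In the other direction, Lemma 3 converts upper bounds on that function into converses for the present problem. It also remains open to locate the value of $\lambda$ at which a single level of protection ceases to be optimal.
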